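\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fy}{\mathfrak y}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}(2,\R)}
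\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\dia}{\hfill$\diamondsuit$}

\begin{document}

\title{On the Structure of Homogeneous and Weakly Symmetric Lorentz Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of all homogeneous Lorentz manifolds with noncompact isotropy. There is no assumption on the dimension or on the isometry group, and no reductive decomposition is required. Up to local isometry these manifolds form three families, built over Riemannian homogeneous spaces from a Lorentz space form, a Heisenberg group, or a Schr\"odinger group. This is the content of Theorems \ref{thI} and \ref{thII}. Theorem \ref{thWS} then classifies the simply connected weakly symmetric Lorentz manifolds in terms of Riemannian weakly symmetric spaces, extending the theorem of Cahen and Wallach on symmetric spaces. In particular there are weakly symmetric Lorentz nilmanifolds of every step. They include the geodesic orbit nilmanifolds of unbounded step for which Nikolayevsky and Wolf raised the question of weak symmetry.
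\end{abstract}

\maketitle

\section{Introduction}

The isotropy group of a Riemannian manifold is compact. A homogeneous Lorentz manifold with compact isotropy is just a homogeneous Riemannian manifold with the sign of the metric reversed along an invariant line field. So the part of the subject that is specific to Lorentz signature concerns noncompact isotropy. For symmetric spaces it was settled by Cahen and Wallach \cite{CaW}.

Chen, Wolf and Zhang \cite{CWZ} took up the wider class of geodesic orbit spaces, with weakly symmetric spaces as the principal special case. They bounded the step of a Lorentz geodesic orbit nilmanifold $G/H$, $G=N\rtimes H$, under hypotheses on $[\n,\n]$ and $H$. Their work was sharpened by Nikolayevsky and Wolf \cite{NW} and carried to index two and three in \cite{CNWZ,CZZ}. All of these papers need a transitive nilpotent normal subgroup. Nikolayevsky and Wolf point out how little is known without a reductive decomposition, and they ask which of their examples are weakly symmetric. Here we drop these hypotheses, and at first the geodesic orbit property as well.

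Let $M$ be a locally homogeneous Lorentz manifold with Killing algebra $\g$ and noncompact isotropy algebra $\h$. Theorem \ref{thI} treats the case where the isotropy representation is completely reducible. Then $M$ is locally a warped product with a Lorentz space form, or a twisted version of such a product when the space form has dimension two.

Our first main result, Theorem \ref{thII}, treats the remaining case, which contains all the non-reductive spaces. It says that $\g$ has a one dimensional ideal spanned by a null Killing field, and that one of two things happens. Either the unipotent radical of $\h$ lies in an ideal of $\g$ which is a Heisenberg algebra plus an abelian algebra, or $(\g,\h)$ is an explicit extension of the Schr\"odinger algebra. The conditions obtained are sufficient as well as necessary.

Our second main result, Theorem \ref{thWS}, says that a simply connected weakly symmetric Lorentz manifold is of one of three kinds. It comes from a Riemannian weakly symmetric space by a change of sign, or it is the product of such a space with a Lorentz space form, or it is a plane wave coupled to such a space by the formula (\ref{metric}). Corollary \ref{nil} applies this to nilmanifolds.

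Parts of this picture were known. Nonproper actions of simple and semisimple groups were analyzed by Kowalsky \cite{Ko} and by Deffaf, Melnick and Zeghib \cite{DMZ}. Adams \cite{Ad} studied the groups that act transitively with noncompact stabilizer. For compact manifolds the roles of $\fsl$ and of the Heisenberg algebras were found by Adams and Stuck \cite{AS} and by Zeghib \cite{Z1}. Theorem \ref{thI} is close to results of Zeghib \cite{Z2} and of Alekseevsky, Chrysikos and Galaev \cite{ACG}. For dimension three see \cite{DZ,ABZ}, for non-reductive spaces of dimension four see \cite{FR}, and for homogeneous plane waves see \cite{BO}. Wolf and Chen \cite{WC1,WC2} studied indefinite weakly symmetric spaces of semisimple groups and weakly symmetric nilmanifolds, by way of real forms. We know of no earlier description that covers all dimensions and all groups.

Our classifications take Riemannian homogeneous spaces as given. We do not decide when two sets of data yield isometric manifolds.

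Section \ref{sec2} contains the background on isotropy, and Section \ref{sec3} constructs the three families. Sections \ref{sec4} and \ref{sec5} show that there are no others. Section \ref{sec6} is devoted to weak symmetry.

\section{Isotropy in Lorentz Manifolds}\label{sec2}

Let $M$ be a connected locally homogeneous Lorentz manifold, $o\in M$ and $V=T_oM$. We use the following standard facts \cite{No}, \cite[Chapters VI and X]{KN}.

The metric is real analytic. Let $H\subset O(V)$ be the algebraic group that fixes the curvature tensor and all its covariant derivatives at $o$. Its elements are the differentials of the germs of isometries fixing $o$. The \emph{Killing algebra} $\g$ is the Lie algebra of the local isometry group at $o$. The group $H$ acts on $\g$ by automorphisms, its Lie algebra $\h$ is the isotropy subalgebra, and $\g/\h=V$. We write $\bar X$ for the image in $V$ of $X\in\g$. If $M$ is geodesically complete and simply connected, then $\g$ and $H$ are the Lie algebra and the isotropy subgroup of the full isometry group.

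The Levi-Civita connection is given by a linear map $\Lambda:\g\to\so(V)$, which restricts to the inclusion on $\h$ and satisfies
\begin{equation}\label{nomizu}
\Lambda([Z,X])=[Z,\Lambda(X)],\qquad \overline{[X,X']}=\Lambda(X)\bar X'-\Lambda(X')\bar X
\end{equation}
for $Z\in\h$ and $X,X'\in\g$. This does not require a reductive decomposition.

Conversely, a pair of Lie algebras $\g\supset\h$ with an $\h$--invariant Lorentz form on $\g/\h$ defines a germ of locally homogeneous Lorentz manifold. That germ extends to a homogeneous space whenever $\h$ generates a closed subgroup of the simply connected group of $\g$.

We call a subalgebra $\fk\subset\fa$ \emph{compact}, and $(\fa,\fk)$ a \emph{Riemannian pair}, if $\ad_\fa\fk$ is skew symmetric for some positive definite inner product on $\fa$. We put $(v\wedge v')x=\la v',x\ra v-\la v,x\ra v'$. The next lemma is the algebraic form of Koszul's formula.

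\begin{lemma}\label{koszul}
For a space $L$ with a nondegenerate inner product, the map that sends $\gamma:L\to\so(L)$ to $(v,v')\mapsto\gamma(v)v'-\gamma(v')v$ is a bijection $\operatorname{Hom}(L,\so(L))\to\operatorname{Hom}(\bigwedge^2L,L)$.
\end{lemma}

The highest weight argument in the next proof is used for dimension three in \cite{DZ}.

\begin{lemma}\label{tri}
Exactly one of the following holds.

{\rm (a)} $H$ is compact.

{\rm (b)} $\h=\so(L)\oplus\fk$, where $L\subset V$ is a Lorentz subspace, $\dim L\ge2$ and $\fk\subset\so(L^\perp)$.

{\rm (c)} $H=K\ltimes\exp\fu$ with $K$ compact. There is a $K$--invariant orthogonal decomposition
\[
V=\Span(e,e^*)\oplus W\oplus W',\qquad W\ne0,
\]
with $e,e^*$ null and $\la e,e^*\ra=1$. The group $K$ acts on $e$ and on $e^*$ by one character $\ve:K\to\{\pm1\}$, and $\fu$ consists of the null rotations $U_w=w\wedge e$ with $w\in W$.
\end{lemma}

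\begin{proof}
Suppose that $H$ contains a nontrivial $\R$--split torus. Then $\h$ contains $C=e\wedge e^*$ for some null vectors with $\la e,e^*\ra=1$, and $\h=\h_{-1}+\h_0+\h_1$ under $\ad C$. Here $\h_1=W\wedge e$ for a subspace $W\perp\{e,e^*\}$.

If $0\neq w\in W$, then $C$, $w\wedge e$ and $w\wedge e^*$ span a copy of $\fsl$. Each tensor defining $H$ is a highest weight vector of weight $0$ for it, so is annihilated by $w\wedge e^*$. By symmetry $\h_{-1}=W\wedge e^*$. Thus $\h\supset\so(L)$ with $L=\Span(e,e^*)+W$. Since $\h_0$ preserves $W$, we obtain (b).

Otherwise a Levi factor $K$ of $H$ is compact. If the unipotent radical is trivial we have (a). If not, it consists of null rotations about a null line $\R e$, and it fixes no other null line. So $K$ preserves $\R e$. As $K$ also preserves a timelike line, we obtain (c).
\end{proof}

The isotropy representation is completely reducible in cases (a) and (b), and not in case (c). In case (c) we have
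\begin{equation}\label{nullrot}
U_we^*=w,\qquad U_wy=-\la w,y\ra e\quad\text{for }y\in e^\perp .
\end{equation}

\section{Three Families of Homogeneous Lorentz Manifolds}\label{sec3}

\begin{defi}\label{defA}
Let $(\fa,\fk)$ be a Riemannian pair and $L$ a Lorentz vector space with $\dim L\ge2$. Take $\kappa\in\R$, a character $\lambda$ of $\fa$ vanishing on $\fk$, and $Z\in\fa$, such that
\[
\kappa\lambda=0,\qquad [X,Z]=2\lambda(X)Z\ \text{ for }X\in\fa,\qquad Z=0\ \text{ unless }\dim L=2 .
\]
Let $\g=\so(L)\oplus L\oplus\fa$, where $\so(L)$ acts on $L$ as usual and commutes with $\fa$, and where
\[
[X,v]=\lambda(X)v,\qquad [v,v']=-\kappa\,v\wedge v'+\det(v,v')Z\qquad (X\in\fa,\ v,v'\in L).
\]
With $\h=\so(L)\oplus\fk$ we call $(\g,\h)$ a pair of \emph{space form type}. Its \emph{standard metrics} are the orthogonal sums of the form on $L$ and a $\fk$--invariant positive definite form on $\fa/\fk$. \dia
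\end{defi}

The displayed conditions give the Jacobi identity. For $Z=0$ the manifold is locally a warped product of a Riemannian space and the Lorentz space form of curvature $\kappa$, and a direct product if $\lambda=0$.

The other two families get their metrics from a common construction.

\begin{lemma}\label{standard}
Let $\h=\fk\ltimes\fu\subset\g$ with $\fk$ compact in $\g$ and $\fu\ne0$. Let $\R E\not\subset\h$ be an ideal of $\g$, and $\ff\supset\h+\R E$ a subalgebra of codimension one, such that
\[
[\fu,\fu+\R E]=0,\qquad[\fu,\ff]\subset\fu+\R E,\qquad[\fu,\g]\subset\ff .
\]
Let $D\notin\ff$ commute with $\fk$, and define a symmetric form $\beta$ on $\fu$ by
\begin{equation}\label{beta}
[[U,D],U']\equiv\beta(U,U')E\pmod{\fu}.
\end{equation}
Suppose that $\beta$ is positive definite. Let $W$ be the image of $[\fu,D]$ in $\g/\h$, with the inner product transported from $\beta$. Let $W'$ be a $\fk$--invariant complement to $\R\bar E$ in the space of $\fu$--fixed vectors of $\ff/\h$, with any $\fk$--invariant positive definite inner product. Then
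\[
\g/\h=\Span(\bar E,\bar D)\oplus W\oplus W' .
\]
The Lorentz form for which this sum is orthogonal, $\bar E$ and $\bar D$ are null, and $\la\bar E,\bar D\ra=1$, is $\h$--invariant.
\end{lemma}

\begin{proof}
The bracket modulo $\fu$ is a pairing $\ff/\h\times\fu\to\R E$. Its kernel in $\ff/\h$ is the space of fixed vectors, and on $W\times\fu$ it is $\beta$. This gives the decomposition. Every choice is $\fk$--invariant, and $U\in\fu$ acts by (\ref{nullrot}) with $e=\bar E$, $e^*=\bar D$ and $w=\overline{[U,D]}$.
\end{proof}

Up to a nonzero factor, $\beta$ does not depend on $D\notin\ff$ or on the generator $E$ of $\R E$. So if it is definite, suitable choices of $D$ and $E$ exist. We call the forms obtained from all such choices the \emph{standard metrics}.

\begin{defi}\label{defB}
Let $\fri$ be an ideal of a Lie algebra $\g$ such that $[\fri,\fri]=\R E\neq0$ is central in $\fri$. Thus $\fri$ is the direct sum of a Heisenberg algebra and an abelian algebra. Let $\fu\subset\fri$ be a nonzero abelian subalgebra with $E\notin\fu$. Suppose that the normalizer $\ff$ of $\fu+\R E$ has codimension one in $\g$, and that the form (\ref{beta}) is definite. Let $\fk$ be a compact subalgebra of $\g$ that normalizes $\fu$ and meets $\fri$ trivially. With $\h=\fk\ltimes\fu$ we call $(\g,\h)$ a pair of \emph{Heisenberg type}. \dia
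\end{defi}

In geometric terms, $\fu$ gives an isotropic subspace for the skew form on $\fri/\R E$, and its orbit in the Grassmannian is a curve with definite velocity. The plane waves of \cite{BO} are examples, with $\dim\g/(\fri+\fk)=1$.

Let $X_+,X_0,X_-$ be the usual basis of $\fsl$, and $p,q$ the usual basis of $\R^2$. So $X_+q=p$, $X_-p=q$ and $\det(p,q)=1$.

\begin{defi}\label{defC}
Let $(\fa,\fk)$ be a Riemannian pair and $\R E\not\subset\fk$ an ideal of $\fa$, say $[X,E]=\mu(X)E$. Let $\alpha$ be a representation of $\fa$ on a Euclidean space $W_0$, possibly zero, with $\alpha(X)+\alpha(X)^t=\mu(X)I$ and $\alpha(E)=0$. Put
\[
\g=\fsl\oplus\fa\oplus(\R^2\otimes W_0),\qquad [r\otimes w,r'\otimes w']=\det(r,r')\la w,w'\ra E,
\]
where $\fsl$ and $\fa$ commute and act on the two tensor factors. Put
\[
\fu=\R(X_-+E)\oplus(q\otimes W_0),\qquad\h=\fk\ltimes\fu .
\]
We call $(\g,\h)$ a pair of \emph{Schr\"odinger type}. \dia
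\end{defi}

For $\fa=\R E$ one obtains the Schr\"odinger spacetimes of \cite{Son}.

\begin{proposition}\label{conv}
A pair of any of the three types, with a standard metric, defines a locally homogeneous Lorentz manifold with noncompact isotropy.
\end{proposition}

\begin{proof}
This is clear for the space form type. For the Heisenberg type Lemma \ref{standard} applies, because $[\fu,\g]\subset\fri\subset\ff$. For the Schr\"odinger type it applies with $\ff=\Span(X_0,X_-)+\fa+\R^2\otimes W_0$ and $D=-X_+$. Indeed $X_-+E$ is then $\beta$--orthogonal to $q\otimes W_0$ and has square norm $2$, while $\beta(q\otimes w,q\otimes w')=\la w,w'\ra$. In the last two cases the isotropy contains null rotations.
\end{proof}

\section{Homogeneous Lorentz Manifolds, I}\label{sec4}

We begin with completely reducible isotropy.

\begin{theorem}\label{thI}
Let $M$ be a locally homogeneous Lorentz manifold. Suppose that $H$ is noncompact and completely reducible on $V$. Then $(\g,\h)$ is of space form type and the metric is standard.
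\end{theorem}

\begin{proof}
We are in case (b) of Lemma \ref{tri}. As an $\so(L)$--module, $\g/\h$ is the sum of $L$ and a trivial module.

Suppose that $\dim L\ge3$. Then $\g=\so(L)\oplus L\oplus\fa$, where $\fa\supset\fk$ is the centralizer of $\so(L)$ and $L$ denotes an invariant lift of $L\subset V$. We may change the lift by an equivariant map $L\to\so(L)$. By Lemma \ref{koszul} exactly one lift makes the $L$--component of $[L,L]$ vanish, and we take that one.

For $X\in\fa$, Schur's lemma gives $[X,v]=\lambda(X)v+\gamma(v)$ with $\gamma:L\to\so(L)$. The $L$--component of the Jacobi identity for $X,v,v'$ is $\gamma(v)v'-\gamma(v')v=0$, so $\gamma=0$. There is no invariant skew form on $L$, so $[L,L]\subset\so(L)$. By the Jacobi identity this bracket is an $\so(L)$--invariant curvature tensor. Hence $[v,v']=-\kappa\,v\wedge v'$ for some $\kappa$.

Suppose that $\dim L=2$, and let $C$ be the boost spanning $\so(L)$. Then $\g=\g_{-1}+\g_0+\g_1$ under $\ad C$, with $\dim\g_{\pm1}=1$. Identify $L$ with $\g_{-1}+\g_1$. The algebra $\g_0$ acts diagonally on $L$. So $\g_0=\R C\oplus\fa$, where $\fa\supset\fk$ is the ideal of elements $X$ that act by a scalar $\lambda(X)$. As $[L,L]\subset\g_0$, the bracket on $L$ has the required form.

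In both cases $[X,[v,v']]=2\lambda(X)[v,v']$ for $X\in\fa$. This gives $\kappa\lambda=0$ and $[X,Z]=2\lambda(X)Z$. Finally $\fk$ is the Lie algebra of a compact group that acts on $\fa$ and fixes $L$, and $\fa/\fk=L^\perp$.
\end{proof}

\section{Homogeneous Lorentz Manifolds, II}\label{sec5}

Now we come to the first main result.

\begin{theorem}\label{thII}
Let $M$ be a locally homogeneous Lorentz manifold. Suppose that $H$ is not completely reducible on $V$. Then $(\g,\h)$ is of Heisenberg type or of Schr\"odinger type, and the metric is standard.
\end{theorem}

\begin{proof}
We are in case (c) of Lemma \ref{tri}. Put
\[
\ff=\{X\in\g:\bar X\in e^\perp\},\qquad\ff_1=\{X\in\g:\bar X\in\R e\}.
\]
Averaging over $K$, we choose $D\in\g$ with $\bar D=e^*$ and $\sigma D=\ve(\sigma)D$ for $\sigma\in K$.

\smallskip
\emph{Step 1. The spaces $\ff_1\subset\ff$ are subalgebras, and $\ff_1$ acts on $\ff/\ff_1=e^\perp/\R e$ by skew symmetric maps.} This is an algebraic form of the null geodesic foliations of \cite{Z2}.

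As $\h e=0$, the formula $\varphi(\bar X)=\Lambda(X)e$ defines a map $\varphi:V\to e^\perp$. By (\ref{nomizu}) it commutes with $\h$. For $0\ne w\in W$ we get
\[
\varphi(w)=U_w\varphi(e^*)\in\R e,\qquad \varphi(e)=-|w|^{-2}U_w\varphi(w)=0 .
\]
Now let $\bar X=y\in W'$ and $b=\varphi(y)$. Then $\fu b=0$, so $b\in\R e+W'$. On the other hand $[U_w,X]$ lies in $\h$ and acts on $V$ as $[U_w,\Lambda(X)]$. It sends $w$ to $U_w\Lambda(X)w+|w|^2b$. The space $\R e+W$ is $\h$--invariant and contains the image of $U_w$, so $b\in\R e+W$. Thus $b\in\R e$, and we have shown that $\varphi(e^\perp)\subset\R e$.

For $X,X'\in\ff$, (\ref{nomizu}) now gives
\[
\la\overline{[X,X']},e\ra=\la\bar X,\varphi(\bar X')\ra-\la\bar X',\varphi(\bar X)\ra=0 .
\]
If moreover $X\in\ff_1$, then $\Lambda(X)e=0$ and $\overline{[X,X']}\equiv\Lambda(X)\bar X'$ modulo $\R e$. Step 1 follows.

\smallskip
\emph{Step 2. The kernel $\m$ of the action of $\ff_1$ on $\ff/\ff_1$ is an abelian ideal of $\ff$, and $\m=\fu\oplus\R E$ with $\bar E=e$.}

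Fix $Z\in\m$. For $X\in\ff$ let $\gamma(X)\in\so(\ff/\ff_1)$ be the action of $[Z,X]\in\ff_1$. It vanishes for $X\in\ff_1$. The Jacobi identity gives $\gamma(X)X'=\gamma(X')X$ in $\ff/\ff_1$, so $\gamma=0$ by Lemma \ref{koszul}. Thus $\m$ is an ideal of $\ff$.

Clearly $\m\cap\h=\fu$. By (\ref{nullrot}), $[\fu,\ff]\not\subset\h$. So $\m=\fu\oplus\R E$ with $\bar E=e$, and we may define $\alpha(X)\in\operatorname{End}W$ by
\begin{equation}\label{alpha}
[X,U_w]=U_{\alpha(X)w}+\la\bar X,w\ra E\qquad(X\in\ff).
\end{equation}
Since $\fu e=0$ we have $[\m,\m]\subset\fu$. So $[E,U_w]\in\fu$, and by the Jacobi identity $[[E,U_w],\ff]\subset[\m,\m]\subset\h$. A null rotation that annihilates $e^\perp$ is zero. Hence $\m$ is abelian.

\smallskip
\emph{Step 3. One can choose $E$ so that $\R E$ is an ideal of $\g$.}

Let $\delta$ be the derivation $Z\mapsto[Z,D]$ and put $T_w=\delta U_w$. Then $\bar T_w=w$. For $X\in\ff$ write $\delta X=\chi(X)D+X'$ with $X'\in\ff$. The character $\chi$ of $\ff$ vanishes on $\h$ and on $E\in\fu+[\ff,\ff]$. So it is a linear form on $e^\perp/\R e$, and $\chi(T_w)=\chi(w)$. As $\delta$ is a derivation,
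\begin{equation}\label{J}
[X,\delta Z]=\delta[X,Z]+\chi(X)\,\delta Z-[X',Z]\qquad(X\in\ff,\ Z\in\g).
\end{equation}

Take $X=T_w$ and $Z=U_w$ with $w\neq0$. We get
\[
T_{\alpha(T_w)w}+|w|^2\,\delta E+\chi(w)T_w\in\m .
\]
So $\delta E\in\delta\fu+\m$. After adding an element of $\fu$ to $E$, and redefining $\alpha$ accordingly, we may assume that $\delta E\in\m$. Then
\begin{equation}\label{line}
\R E=\{Z\in\m:\delta Z\in\m\},
\end{equation}
and the relation above becomes $\alpha(T_w)w=-\chi(w)w$. Applying $\delta$ to $[\m,\m]=0$ shows that $[T_w,U_{w'}]$ is symmetric in $w,w'$ and that $[T_w,E]=-[U_w,\delta E]$. Therefore
\begin{equation}\label{Q}
[T_w,U_{w'}]=\la w,w'\ra E-\tfrac12\chi(w)U_{w'}-\tfrac12\chi(w')U_w,\qquad[T_w,E]=0 .
\end{equation}

Next take $Z=E$ in (\ref{J}). We get $\delta[X,E]\in\m$, so $[X,E]=\mu(X)E$ for $X\in\ff$ by (\ref{line}). Write $\delta E=U_c+\nu E$. The $\fu$--component of the same identity is
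\begin{equation}\label{c}
\alpha(X)c=(\mu(X)+\chi(X))\,c\qquad(X\in\ff).
\end{equation}
We must show that $c=0$.

Let $\fr$ be the largest ideal of $\g$ contained in $\ff$. Then $\g/\fr$ is a transitive Lie algebra of vector fields on a line. By Lie's theorem \cite[Chapter 2]{Ol} it is locally a subalgebra of $\Span(\partial_t,t\partial_t,t^2\partial_t)$, so its nonzero elements vanish to order at most two. In other words, $Z\in\fr$ if and only if $Z,\delta Z,\delta^2Z\in\ff$. In particular
\begin{equation}\label{inr}
U_w\in\fr\iff\chi(w)=0 .
\end{equation}

Suppose that $c\ne0$. For $X=T_w$, equations (\ref{Q}) and (\ref{c}) give $3\chi(w)c+\chi(c)w=0$. Taking $w=c$ yields $\chi(c)=0$. So $U_c\in\fr$. Hence $X=\delta T_c$ lies in $\fr$, and $\chi(X)=0$. Apply $\delta$ to the relations $[T_c,U_c]=|c|^2E$ and $[T_c,E]=0$. The results are
\[
[X,U_c]=|c|^2\,\delta E,\qquad[X,E]=-|c|^2E .
\]
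Thus $\alpha(X)c=|c|^2c$ and $\mu(X)=-|c|^2$, which contradicts (\ref{c}). This completes Step 3. We extend $\mu$ to $\g$ by $[X,E]=\mu(X)E$.

The hypotheses of Lemma \ref{standard} now hold, $\ff$ is the normalizer of $\m$, and $\beta(U_w,U_{w'})=\la w,w'\ra$ by (\ref{Q}). So the metric is the one constructed in that lemma. It remains to identify $\g$.

\smallskip
\emph{Step 4. If $\chi|_W=0$, the pair is of Heisenberg type.}

By (\ref{inr}), $\fu\subset\fr$, and so $\m\subset\fr$. By (\ref{J}) and induction each $\m+\delta\m+\dots+\delta^j\m$ is an ideal of $\ff$. Thus $\fri=\sum_{j\ge0}\delta^j\m$ is the ideal of $\g$ generated by $\m$, and $\fri\subset\fr$.

Put $\m_t=e^{t\delta}\m$. Since $[\fr,\m]\subset\m$, and $e^{t\delta}$ is an automorphism preserving $\fr$, we have $[\fr,\m_t]\subset\m_t$. Both $\m$ and $\m_t$ lie in $\fr$, so
\[
[\m,\m_t]\subset\m\cap\m_t .
\]
By (\ref{line}), $\delta$ induces an injection $\m/\R E\to\g/\m$. Hence $\m\cap\m_t=\R E$ for small $t\ne0$. Differentiating repeatedly at $t=0$ we find $[\m,\fri]\subset\R E$. Applying $e^{t\delta}$ and differentiating again we find $[\fri,\fri]\subset\R E$. Equality holds by (\ref{Q}). The character $\mu$ vanishes on $\m$, hence on $\fri$, so $E$ is central in $\fri$.

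Finally, an element of $\fk\cap\fri$ acts on $\ff/\ff_1$ by a skew symmetric map of square zero. As $\fk$ is faithful there, $\fk\cap\fri=0$. All the conditions of Definition \ref{defB} hold.

\smallskip
\emph{Step 5. If $\chi|_W\ne0$, the pair is of Schr\"odinger type.}

Let $W_0=W\cap\ker\chi$. Choose $w_0\in W$ orthogonal to $W_0$ with $\chi(w_0)=2$, and put $U=U_{w_0}$ and $T=T_{w_0}$. These commute with $\fk$. For $w\in W_0$, (\ref{Q}) reads
\begin{equation}\label{Q2}
[T,U]=|w_0|^2E-2U,\qquad[T,U_w]=[T_w,U]=-U_w .
\end{equation}
Work in $\hat\g=\g/\R E$. There, by (\ref{alpha}) and (\ref{Q2}),
\begin{equation}\label{image}
[U,\hat\g]=\R T+\fu,\qquad[U,[U,\hat\g]]=\R U .
\end{equation}

Morozov's lemma \cite[VIII, \S11, Lemma 6]{Bo} says that, in any finite dimensional real Lie algebra, elements $x\ne0$ and $h\in\operatorname{im}\ad x$ with $[h,x]=2x$ belong to an $\mathfrak{sl}_2$--triple. So $\hat\g$ contains a copy $\hat\fs$ of $\fsl$ with $X_0=T$ and $X_-=U$. The elements of $[\fk,X_+]$ have weight $2$ and commute with $X_-$, so they vanish. Thus $\fk$ centralizes $\hat\fs$.

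By (\ref{image}), $(\ad X_-)^2$ has rank one. So all irreducible summands of $\hat\g/\hat\fs$ have dimension one or two. The weight space of weight $-1$ lies in the image of $\ad X_-$. By (\ref{Q2}) and (\ref{image}) it is $\{U_w:w\in W_0\}$.

The preimage of $\hat\fs$ in $\g$ is a direct sum $\fs\oplus\R E$ with $\fs\cong\fsl$. We keep the names $X_\pm,X_0$ in $\fs$. Then
\[
\g=\fs\oplus\fa\oplus(\R^2\otimes W_0),
\]
where $\fa$ is the centralizer of $\fs$. It contains $E$. It also contains $\fk$, because $[\fk,\fs]\subset\R E$ and $\fs$ is perfect.

Write $U=X_-+aE$. Since $E$ commutes with the $T_w$, the elements $[T,U]$ and $[T_w,U]$ lie in $[X_-,\g]$, and so have no component in $\fa$. By (\ref{Q2}) this means that $a=|w_0|^2/2>0$, and that we may identify $U_w$ with $q\otimes w$ for $w\in W_0$.

From $[U,X_+]\equiv-T$ modulo $\R E$ we get $X_+\equiv-D$ modulo $\ff$. So $p\otimes w=[X_+,U_w]\equiv T_w$ modulo $\m$. By (\ref{Q}),
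\[
[p\otimes w,q\otimes w']=\la w,w'\ra E,\qquad[q\otimes w,q\otimes w']=0 .
\]
By $\fs$--equivariance these relations determine the bracket on $\R^2\otimes W_0$. The algebra $\fa$ commutes with $\fs$, so it acts on $\R^2\otimes W_0$ through $W_0$. The Jacobi identity shows that this action is conformal with factor $\mu$, and $E$ acts trivially. Replacing $E$ by $aE$, and dividing the inner product on $W_0$ by $a$, we arrive at Definition \ref{defC}.
\end{proof}

Together with Proposition \ref{conv}, the two theorems give the following.

\begin{corollary}
Up to local isometry, the locally homogeneous Lorentz manifolds with noncompact isotropy are exactly those given by standard metrics on pairs of space form, Heisenberg or Schr\"odinger type. In each case $\g$ has an ideal, namely
\[
\so(L)+L+\R Z,\qquad\fri,\qquad\text{or}\qquad\fsl+\R^2\otimes W_0+\R E,
\]
modulo which $(\g,\h)$ becomes a Riemannian pair.
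\end{corollary}

\section{Weakly Symmetric Lorentz Manifolds}\label{sec6}

A connected pseudo--Riemannian manifold is \emph{weakly symmetric} if every tangent vector is sent to its negative by an isometry fixing its base point \cite{CW}. Such an isometry reverses the corresponding geodesic. It follows that the manifold is geodesically complete and homogeneous. Its universal cover is again weakly symmetric. For the Riemannian theory and classification see \cite{W,Y}.

We say that a group \emph{reverses} a vector space on which it acts if every vector is sent to its negative by some element of the group. In that case an invariant linear form on an invariant subspace must vanish.

\begin{defi}\label{datum}
A \emph{wave datum} consists of the following.

(a) A connected, simply connected Riemannian homogeneous space $\Sigma=A/K$ with $K$ compact. The group $A$ need not be connected or effective.

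(b) A character $\ve:A\to\{\pm1\}$ and an element $E\in\fa$, of length one at the base point, with $\Ad(a)E=\ve(a)E$ for $a\in A$.

(c) An orthogonal representation $\alpha$ of $A$ on a Euclidean space $W\ne0$, with $\alpha(E)=0$.

(d) A derivation $\delta_0$ of $\fa$ vanishing on $\fk+\R E$, a skew symmetric $F$ and a symmetric $B$ in $\operatorname{End}W$, and a linear map $z:W\to\fa$.

For $X\in\fa$, $w\in W$ and $\sigma\in K$ we require
\begin{gather}
\alpha(\delta_0X)=[F,\alpha(X)],\quad[B,\alpha(X)]=0,\quad\alpha(z(w))=0,\quad[X,z(w)]-z(\alpha(X)w)\in\R E,\label{D1}\\
\sigma\delta_0=\ve(\sigma)\delta_0\sigma,\qquad\sigma F=\ve(\sigma)F\sigma,\qquad\sigma B=B\sigma,\qquad\sigma z=\ve(\sigma)z\sigma.\label{D2}
\end{gather}
The datum is \emph{weakly symmetric} if $K$ reverses both $\fa/\fk$ and $W\oplus\fa/(\fk+\R E)$. \dia
\end{defi}

The last two conditions are Riemannian. They express the weak symmetry, under $A$ and $A\ltimes W$ respectively, of $\Sigma$ and of the local product $W\times(\Sigma/\exp\R E)$.

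Regard elements of $\fa$ as Killing fields on $\Sigma$. Write the metric of $\Sigma$ as $\eta^2+\gamma$, where $\eta$ is dual to $E$. Let $\xi$ be the vector field on $\Sigma$ induced by the automorphisms $e^{-t\delta_0}$. On $\R\times W\times\Sigma$, with points $(u,x,y)$, define
\begin{equation}\label{metric}
ds^2=|dx-Fx\,du|^2+\la Bx,x\ra\,du^2+2\,du\,\eta(\omega)+\gamma(\omega,\omega),\qquad\omega=dy+(\xi-z(x))\,du .
\end{equation}
Thus $\omega$ is a one-form with values in $T\Sigma$. For $\Sigma=\R$ and $z=0$ this is a plane wave.

\begin{lemma}\label{model}
The metric {\rm(\ref{metric})} is a homogeneous Lorentz metric, and $E$ is a parallel null vector field for it. At the base point, $K$ and the null rotations $U_w$, $w\in W$, act as in Lemma {\rm\ref{tri}(c)}, with $\R e+W'=\fa/\fk$. The group $K\ltimes\exp\fu$ reverses the tangent space if and only if the datum is weakly symmetric.
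\end{lemma}

\begin{proof}
Let $\fu=\{U_w\}$ and $\fy=\{Y_w\}$ be abelian Lie algebras, each a copy of $W$. Make $\ff=\fa\oplus\fu\oplus\fy$ a Lie algebra by
\begin{equation}\label{f}
[X,U_w]=U_{\alpha(X)w},\qquad[X,Y_w]=Y_{\alpha(X)w},\qquad[Y_w,U_{w'}]=\la w,w'\ra E .
\end{equation}
Define $\pi:\fa\to W$ by $[X,z(w)]-z(\alpha(X)w)=\la\pi(X),w\ra E$. It vanishes on $\fk+\R E$, and the Jacobi identity in $\fa$ gives
\begin{equation}\label{cocycle}
\pi([X,X'])=\alpha(X)\pi(X')-\alpha(X')\pi(X).
\end{equation}
Put
\begin{equation}\label{delta}
\delta U_w=Y_w+U_{Fw},\qquad\delta Y_w=U_{Bw}+Y_{Fw}+z(w),\qquad\delta X=\delta_0X+U_{\pi(X)} .
\end{equation}

Then $\delta$ is a derivation of $\ff$. On pairs from $\fu+\fy$ this holds because $F$ is skew, $B$ is symmetric and $\alpha\circ z=0$. On pairs $(X,U_w)$ and $(X,Y_w)$ it is (\ref{D1}) and the definition of $\pi$. On pairs from $\fa$ it follows from (\ref{cocycle}).

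Let $\g=\R D\ltimes\ff$ with $[Z,D]=\delta Z$, and $\h=\fk+\fu$. By (\ref{D2}), $K$ acts on $\g$ by automorphisms if we set
\[
\sigma D=\ve(\sigma)D,\qquad\sigma U_w=\ve(\sigma)U_{\sigma w},\qquad\sigma Y_w=Y_{\sigma w}.
\]
Apply Lemma \ref{standard} with $W'=\ker\eta$ and the inner product $\gamma$. It gives a Lorentz form on $\g/\h$ invariant under $\h$ and $K$.

Let $G$ be the simply connected group of $\g$, and $G_\fa$ and $G_\h$ the connected subgroups for $\fa$ and $\h$. The normal subgroup for $\fy+\R E+\fu$ is a Heisenberg group, and $G=\exp(\R D)\exp(\fy)\,G_\fa\exp(\fu)$ with unique factorization. So $G_\h$ is closed, and
\[
(u,x,a)\mapsto\exp(uD)\exp(Y_x)\,a\,G_\h\qquad(a\in G_\fa)
\]
identifies $\R\times W\times\Sigma$ with $G/G_\h$. The pullback of the Maurer--Cartan form is
\[
a^{-1}da+\Ad(a^{-1})\Big(Y_{dx}+\big(D-U_{Bx}-Y_{Fx}-z(x)+\tfrac12\la Bx,x\ra E\big)du\Big).
\]
Modulo $\fu$, the element $\Ad(a^{-1})D-D$ lies in $\fa$ and represents $\xi$. Taking square norms gives (\ref{metric}). The field $E$ is Killing and is dual to $du$, so it is parallel and null.

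Suppose that $K\ltimes\exp\fu$ reverses $V=\g/\h$. The group $\exp\fu$ acts trivially on $V/(\R e+W)\cong\R e^*+W'$ and on $e^\perp/\R e\cong W+W'$. So $K$ reverses these two spaces. The first is isomorphic to $\fa/\fk$ as a $K$--module, so the datum is weakly symmetric.

Conversely, suppose that it is, and let $v=ae+w+y+be^*$ with $w\in W$ and $y\in W'$. It suffices to reverse some vector in the $\exp\fu$--orbit of $v$. If $b\ne0$ we can arrange that $w=0$. If $w=0$, an element of $K$ that reverses $e+y$ reverses $v$. If $b=0$ and $w\ne0$ we can arrange that $a=0$, and then an element of $K$ reverses $v=w+y$.
\end{proof}

Here is the second main result.

\begin{theorem}\label{thWS}
A simply connected Lorentz manifold $M$ is weakly symmetric if and only if it is isometric to one of the following.

{\rm (1)} A simply connected Riemannian manifold that is weakly symmetric under a group of isometries preserving a line field, with the sign of the metric reversed along that line field.

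{\rm (2)} The product of a complete simply connected Lorentz manifold of constant curvature and a simply connected Riemannian weakly symmetric space, possibly a point.

{\rm (3)} The manifold $\R\times W\times\Sigma$ with the metric {\rm(\ref{metric})} of a weakly symmetric wave datum.
\end{theorem}

\begin{proof}
The manifolds in (1) and (2) are clearly weakly symmetric, and those in (3) are so by Lemma \ref{model}. Now let $M$ be weakly symmetric. It is complete and simply connected. So $H$ is its full isotropy group and reverses $V$, and $M$ is the simply connected homogeneous space of $(\g,\h)$. We go through the cases of Lemma \ref{tri}.

\smallskip
In case (a), $H$ preserves a timelike line, which extends to an invariant line field. Reversing the sign along it gives an invariant Riemannian metric, and we have (1).

\smallskip
In case (b) we use Theorem \ref{thI}. The summands $\so(L)$, $L$ and $\fa$ in its proof are canonical, so $H$ preserves them. Thus $\lambda$ is an invariant linear form on $\fa/\fk$, and $\lambda=0$. Then $Z$ is central in $\g$.

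Suppose that $Z\ne0$. Then $\dim L=2$, and $\bar Z\ne0$ because $\h$ is faithful on $V$. Take a null vector $v\neq0$ in $L$ and $\sigma\in H$ reversing $v+\bar Z$. An isometry of a Lorentz plane that reverses a nonzero null vector is $-I$. So $\sigma$ fixes $[L,L]$ and $\so(L)$ pointwise, and therefore fixes $Z$. This contradicts $\sigma\bar Z=-\bar Z$.

Hence $Z=0$, and $M$ is the product of a space form and the Riemannian space of $(\fa,\fk)$. The group $H$ preserves the splitting, so the second factor is weakly symmetric. We have (2).

\smallskip
In case (c) we use the notation of the proof of Theorem \ref{thII}. The group $H$ preserves $\ff$ and $\m$, and by (\ref{line}) it preserves $\R E$. So $\chi$ and $\mu$ are invariant linear forms on $e^\perp$ and on $V$, and both vanish. Thus $\ff$ is an ideal, $E$ is central, and Step 4 applies. It remains to put $\g$ in the form (\ref{f}), (\ref{delta}).

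By Step 4, $[T_w,T_{w'}]=-2\la Fw,w'\ra E$ for some skew symmetric $F$. Put $Y_w=T_w-U_{Fw}$ and $\fy=\{Y_w\}$. Then
\[
[Y_w,Y_{w'}]=0,\qquad[Y_w,U_{w'}]=\la w,w'\ra E,\qquad\delta U_w=Y_w+U_{Fw}.
\]
Let $X\in\ff$. By (\ref{alpha}) and (\ref{J}),
\[
[X,Y_w]\equiv Y_{\alpha(X)w}+U_{Rw}\pmod{\R E},\qquad R=[F,\alpha(X)]-\alpha(\delta X).
\]
Applying $\ad X$ to $[Y_w,U_{w'}]$ shows that $\alpha(X)$ is skew symmetric for every $X\in\ff$. So $R$ is skew symmetric. Applying $\ad X$ to $[Y_w,Y_{w'}]$ shows that $R$ is symmetric. Hence $R=0$.

Let $\fa$ be the subalgebra of elements of $\ff$ that normalize both $\fu$ and $\fy$. For $X\in\ff$, the $E$--component of $\ad X$ is a linear form on $\fu+\fy$. The bracket on $\fu+\fy$ is a nondegenerate skew form, so exactly one element of $\fu+\fy$ gives the same linear form. Hence $\ff=\fa\oplus\fu\oplus\fy$, and (\ref{f}) holds. Also $\fa\supset\fk+\R E$, and $\fa/\fk=\R e+W'$ by (\ref{alpha}).

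Write $\delta Y_w=U_{Bw}+Y_{F'w}+z(w)$ with $z(w)\in\fa$. Then $z(w)\in\fri$, so $\alpha(z(w))=0$. Applying $\delta$ to $[Y_w,U_{w'}]$ gives $F'=F$. Applying it to $[Y_w,Y_{w'}]$ shows that $B$ is symmetric.

For $X\in\fa$, the $E$--component of $\delta[X,U_w]=[\delta X,U_w]+[X,\delta U_w]$ shows that $\delta X$ has no component in $\fy$. So $\delta X=\delta_0X+U_{\pi(X)}$, where $\delta_0$ is a derivation of $\fa$ vanishing on $\fk+\R E$. The three components of $\delta[X,Y_w]=[\delta X,Y_w]+[X,\delta Y_w]$ are
\[
[B,\alpha(X)]=0,\qquad\alpha(\delta_0X)=[F,\alpha(X)],\qquad[X,z(w)]-z(\alpha(X)w)=\la\pi(X),w\ra E .
\]
This proves (\ref{D1}) and (\ref{delta}).

For $\sigma\in K$ we have $\sigma E=\ve(\sigma)E$, $\sigma U_w=\ve(\sigma)U_{\sigma w}$ and $\sigma\delta=\ve(\sigma)\delta\sigma$. These give $\sigma F=\ve(\sigma)F\sigma$ and $\sigma Y_w=Y_{\sigma w}$, and then the rest of (\ref{D2}).

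Let $A$ be the group of isometries generated by $K$ and $\exp\fa$. It normalizes $\fy$, and no nontrivial element of $\exp\fu$ does, so its isotropy subgroup is $K$. The factorization of $G$ in the proof of Lemma \ref{model} shows that $M\cong\R\times W\times A/K$, so $\Sigma=A/K$ is simply connected. Give $\Sigma$ the invariant metric in which $e$ is a unit vector orthogonal to $W'$, and which is the given one on $W'$. We now have a wave datum whose manifold is $M$. By Lemma \ref{model} the datum is weakly symmetric, and we have (3).
\end{proof}

\begin{exam}
The coupling $z$ can be nonzero. Let $\Sigma$ be the product of the three dimensional Heisenberg group and the line $\R E$, let $W=\R$, and let $z(1)$ span the center of the Heisenberg algebra. Take $F=B=\delta_0=0$ and
\[
K=\{(k,s,\ve)\in O(2)\times\{\pm1\}\times\{\pm1\}:\det k=s\ve\},
\]
where $s$ acts on $W$. A vector of $\fa/\fk$ is reversed by $(k,1,-1)$ for a suitable reflection $k$. A vector of $W\oplus\fa/(\fk+\R E)$ is reversed by $(k,-1,1)$. So
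\[
2\,du\,dv+dx^2+dy_1^2+dy_2^2+\big(dy_3+\tfrac12(y_2\,dy_1-y_1\,dy_2)-x\,du\big)^2
\]
is a weakly symmetric Lorentz metric on $\R^6$. \dia
\end{exam}

Finally we return to nilmanifolds. Let $P,Q$ be real $m\times m$ matrices with $P$ skew symmetric, $Q$ nilpotent and $Q^tP+PQ=0$. Let $\n=\R D\oplus\R^m\oplus\R E$, where $E$ is central and
\[
[D,x]=Qx,\qquad[x,x']=\la Px,x'\ra E .
\]
Give $\n$ the Lorentz inner product in which $\R^m$ is Euclidean and orthogonal to the null vectors $D$ and $E$, with $\la D,E\ra=1$. Let $N$ be the simply connected group, with its left invariant metric.

\begin{corollary}\label{nil}
If some $\sigma\in O(m)$ anticommutes with $P$ and $Q$, then $N$ is weakly symmetric. In particular, for every $m$ there is an $m$--step nilpotent Lie group with a left invariant weakly symmetric Lorentz metric.
\end{corollary}

\begin{proof}
Put $J=-\frac12(Q+Q^t+P)$, $F=-Q-J$ and $B=J^2+[J,F]$. Then $F$ is skew symmetric, and $B-B^t=Q^tP+PQ=0$. Let $W=\R^m$ and
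\[
K=\{(k,\ve)\in O(m)\times\{\pm1\}:kB=Bk,\ kF=\ve Fk\}.
\]
Take $A=K\ltimes\R$, $\Sigma=\R$ and $\delta_0=z=0$. This wave datum is weakly symmetric, because $K$ contains $(\sigma,-1)$ and $(-I,1)$.

By (\ref{f}) and (\ref{delta}), the map $x\mapsto Y_x+U_{Jx}$ extends to an embedding $\n\to\g$ fixing $D$ and $E$. It induces an isometry $\n\to\g/\h$. The subgroup for $\R^m+\R E$ is simply transitive on $\{u=0\}$, and $\exp\R D$ normalizes it and translates $u$. So $N$ is simply transitive on the manifold (\ref{metric}), and is isometric to it.

For the last assertion take $P=0$, let $Q$ be a Jordan block of size $m$, and let $\sigma=\operatorname{diag}(1,-1,1,\dots)$.
\end{proof}

\begin{remark}
The naturally reductive nilmanifolds of unbounded step in \cite[\S5]{NW} are the groups $N$ with
\[
P=\begin{pmatrix}0&-S^t\\S&S^t-S\end{pmatrix},\qquad Q=\begin{pmatrix}0&S^t\\S&S^t-S\end{pmatrix},
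\]
where $S$ is a nilpotent Jordan block. If $\sigma_0=\operatorname{diag}(1,-1,1,\dots)$, then $\operatorname{diag}(\sigma_0,\sigma_0)$ anticommutes with $P$ and $Q$. So these nilmanifolds are weakly symmetric, which answers the question asked there for this series.

In the examples with $P=0$ the metric is positive definite on $[\n,\n]$. Weakly symmetric spaces are geodesic orbit spaces \cite{CW}. So the bounds on the step in \cite{CWZ,NW} fail if the isometries are not required to normalize $N$. \dia
\end{remark}

\end{document}
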